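\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\imm}{\operatorname{imm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Phase retrieval and immersions]{Phase retrieval by projections and immersions of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many subspaces of $\RR^d$ are needed to determine every vector, up to sign, from the norms of its projections? It is known that $2d-1$ suffice, and that a smaller number forces an efficient immersion of real projective space. We prove a converse: if $\RP^r$ immerses in $\RR^{2r-s}$, then $2d-s+6$ subspaces suffice for every large $d$ in a residue class modulo a power of two. It follows that the minimal number is within $13$ of the topological lower bound in infinitely many dimensions where that bound is arbitrarily far below $2d-1$. We also show that the saving below $2d-1$ is unbounded even when $d-1$ has only three nonzero binary digits. This cannot happen in complex phase retrieval.
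\end{abstract}

\maketitle

\section{Introduction}

Detectors in optics, crystallography and quantum tomography record intensities and discard phases. When a detector adds the intensities of several modes, its reading is the squared norm of an orthogonal projection of the signal. Subspaces $\{W_n\}_{n=1}^N$ of $\RR^d$ with projections $P_n$ \emph{allow phase retrieval} if the numbers $\|P_nx\|$ determine every $x\in\RR^d$ up to sign. Let $N(d)$ be the least $N$ for which such subspaces exist. Let $N_0(d)\le N(d)$ be the corresponding number when arbitrary quadratic forms are allowed as measurements.

For lines, exactly $2d-1$ are needed \cite{BCE}. Cahill, Casazza, Peterson and Woodland \cite{CCPW} showed that $2d-1$ subspaces of any prescribed dimensions suffice, and asked for the value of $N(d)$. Edidin \cite{Ed} proved that $2d-1$ generic subspaces suffice, and that no smaller family does when $d-1$ is a power of two. Xu \cite{Xu} found six planes in $\RR^4$ which allow phase retrieval, and six hyperplanes were found in \cite{Hyp}. Wang and Xu \cite{WX} proved $2d-O(\log d)\le N_0(d)\le 2d-1$, with upper bound $2d-2$ for even $d$. Frick \cite{Fr} attains the latter with positive definite forms. We know of no published construction with fewer than $2d-2$ measurements. The bound $N(d)\ge 2d-2$ was proposed in \cite{CG}, whose authors later marked the proof as having a gap.

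The known lower bounds are topological. Write $\imm(n)$ for the least dimension of a Euclidean space in which $\RP^n$ immerses, and put $s(n)=2n-\imm(n)$. An argument of Hopf \cite{Ho} gives
\begin{equation}\label{lower}
N(d)\ \ge\ N_0(d)\ \ge\ 2d-1-s(d-1)\qquad(d\ge3).
\end{equation}
Immersions are flexible objects, while projections are rigid, so it is not clear that \eqref{lower} should be close to the truth. Our main result converts \emph{any} immersion into a family of subspaces, at the price of moving to a larger dimension. Let $\alpha(m)$ be the number of ones in the binary expansion of $m$. We show that for every $r\ge1$ there is a $g$ such that
\begin{equation}\label{upper}
N(d)\ \le\ 2d-s(r)-\alpha(m)+7\qquad\text{for } d=2^gm+r+1,\ m\ge1.
\end{equation}
The term $7$ is not needed for $N_0(d)$. Taking $m=1$, we see that $N(2^g+r+1)$ is squeezed between the immersion problems for $\RP^r$ and $\RP^{2^g+r}$.

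We draw two consequences. First, \eqref{lower} is sharp to within $13$ for infinitely many $d$ along which $2d-N(d)\to\infty$. Second, $2d-N(d)$ is unbounded on the dimensions with $\alpha(d-1)=3$. In contrast, phase retrieval in $\CC^d$ needs at least $4d-3-2\alpha(d-1)$ measurements \cite{HMW,WX}. So the binary digit sum limits the saving in the complex problem but not in the real one. We do not determine $N(d)$ in every dimension, and our exponent $g$ is large and not explicit.

In Section \ref{sec2} we pass from subspaces to bilinear forms and back. Section \ref{sec3} collects the algebraic ingredients, one of which comes from the work of Milgram \cite{Mi} and Lam \cite{Lam}. We prove \eqref{upper} in Section \ref{sec4} and the two consequences in Section \ref{sec5}. Section \ref{sec6} lists some open problems.

\section{Phase retrieval with subspaces and symmetric bilinear forms}\label{sec2}

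A list $B=(B_1,\dots,B_N)$ of symmetric bilinear forms on a Euclidean space $V$ is \emph{nonsingular} if $B(x,y)=0$ only when $x=0$ or $y=0$. Since $B(u,u)-B(v,v)=B(u+v,u-v)$, this says exactly that $B(u,u)$ determines $\pm u$. Nonsingularity is an open condition, and it depends only on the span of the list. If $B$ is nonsingular on $\RR^d$, then $x\mapsto B(x,x)/|B(x,x)|$ embeds $\RP^{d-1}$ in $S^{N-1}$. For $d\ge3$ the image omits a point, and \eqref{lower} follows.

We identify forms with symmetric operators. A form $B$ is \emph{odd} under a linear involution $\iota$ if $B(\iota x,\iota y)=-B(x,y)$. For an orthogonal projection $P$, let $T_P$ be the space of forms odd under $2P-I$. This is the tangent space at $P$ to the manifold of projections. Its orthogonal complement consists of the symmetric operators commuting with $P$.

\begin{lemma}\label{convert}
Let $\mathcal P$ be a finite set of projections. Suppose that a nonsingular list of $N$ forms can be split into groups $(B_1,\dots,B_t;F)$, $t\ge0$, with the following property. For each group there are $P_0,\dots,P_t\in\mathcal P$ such that
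\[
B_i\in T_{P_0}\cap T_{P_i}\quad(1\le i\le t),\qquad F\in\RR P_0+T_{P_0}+\dots+T_{P_t}.
\]
Then some $N+|\mathcal P|$ subspaces allow phase retrieval.
\end{lemma}

\begin{proof}
For a group, write $F=\lambda P_0+\sum_{i=0}^tC_i$ with $C_i\in T_{P_i}$, and put $B_0=-\sum_{i\geq1}B_i\in T_{P_0}$. As $\delta\to0^+$ there are projections
\[
R_i=P_i+\delta B_i+\delta^{3/2}C_i+O(\delta^2),\qquad 0\le i\le t.
\]
Then $\delta^{-1}(R_i-P_i)\to B_i$ and $\lambda P_0+\delta^{-3/2}\sum_i(R_i-P_i)\to F$. There are $N$ projections $R_i$ in all. Together with $\mathcal P$ they span a space containing a list arbitrarily close to the given one.
\end{proof}

\section{Hermitian forms on spaces of polynomials}\label{sec3}

We call a real symmetric bilinear form $B$ on a complex vector space \emph{Hermitian} if $B(x,ix)=0$ for all $x$. Equivalently, $B$ is a linear function of the matrix
\[
\Theta(x,y)=xy^*+yx^*.
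\]
Forms are extended to polynomials and Laurent series bilinearly, and conjugation acts on coefficients only. For $x\ne0$, we have $\Theta(x,y)=0$ if and only if $y=i\rho x$ for a real scalar $\rho$. For polynomials, $\rho$ is a real rational function.

Let $H$ be a complex inner product space, with $\ip uv=u^*v$, and let $q$ be a power of two. Write $x\in H((z))$ as $x=\sum_{0\le\gamma<q}z^\gamma x^{(\gamma)}(t)$, where $t=z^q$. Define
\[
\Omega_q(x,y)=\text{the odd part in $t$ of }\ \sum_\gamma\im\ip{x^{(\gamma)}(-t)}{y^{(\gamma)}(t)}.
\]
This is symmetric, Hermitian, and bilinear over $\RR((t^2))$. These forms are a version of those used in \cite{Mi,Lam}.

\begin{lemma}\label{milgram}
Let $x\neq0$ and $\rho\in\RR((z))$. If $\Omega_q(x,i\rho x)=0$ for $q=1,2,4,\dots,Q/2$, then $\rho\in\RR((z^Q))$.
\end{lemma}

\begin{proof}
Suppose inductively that $\rho\in\RR((t))$, $t=z^q$. The series
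\[
G=\sum_\gamma\re\ip{x^{(\gamma)}(-t)}{x^{(\gamma)}(t)}
\]
is even in $t$. It is nonzero, because its lowest coefficient is, up to sign, a nonzero sum of squared norms. Now $\Omega_q(x,i\rho x)$ is $G$ times the odd part of $\rho$, so $\rho\in\RR((t^2))$.
\end{proof}

From now on we fix $r\ge1$ and a power of two $k\ge\max\{64,(r+1)2^{r+1}\}$. Let $E=\CC^k\times\CC^k$, with elements $x=(x',x'')$ and real-linear isometric involutions
\[
Z(x',x'')=(x',-x''),\qquad X(x',x'')=(\overline{x''},\overline{x'}).
\]
A symmetric bilinear map $E\times E\to\RR^{4k-1}$ is \emph{graded} if its first $2k$ components are odd under $Z$ and its last $2k-1$ are odd under $X$. The grading will be used only to pass to projections.

\begin{lemma}\label{psi}
There are an integer $\ell\ge1$ and a graded Hermitian map $\Psi$, whose coefficients are polynomials of degree at most one in a variable $w$, with the following property. For every Hermitian $\Phi:E\times E\to\RR^{4k-1}$, every $\varepsilon>0$, and all $x,y\in E[w]$,
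\[
\varepsilon\Psi(x,y)+w^\ell\Phi(x,y)=0\quad\Longleftrightarrow\quad\Theta(x,y)=0.
\]
\end{lemma}

\begin{proof}
Let $K=\RR((w))$. Identify $\CC((w))^k$ with the field $\CC((z))$, $z^k=w$, using the basis $1,z,\dots,z^{k-1}$. On this field put
\[
B(u,v)=\big(\re(u\bar v),\ \Omega_1(u,v),\ \Omega_2(u,v),\dots,\Omega_{k/2}(u,v)\big).
\]
These are $k+k/2+\dots+1=2k-1$ forms over $K$. Define
\[
\Psi(x,y)=\big(x'\overline{y''}+y'\overline{x''},\ \ B(x',y')-B(\overline{x''},\overline{y''})\big).
\]
In the monomial bases this is a graded Hermitian map with coefficients of degree at most one.

Suppose $x\ne0$ and $\Psi(x,y)=0$. The first entry gives $R\in\CC((z))$ with $y'=Rx'$ and $\overline{y''}=-R\,\overline{x''}$. The second entry becomes $B(x',Rx')+B(\overline{x''},R\,\overline{x''})=0$. Its first part shows that $R=i\rho$ with $\rho$ real. Lemma \ref{milgram}, applied to the vector $(x',\overline{x''})$, gives $\rho\in K$. Thus $y\in K\,ix$.

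Use real coordinates on $E$. By what we have just shown, for any indices $\beta,\gamma$ the system
\[
\Psi(x,y)=0,\qquad x_\beta=1,\qquad (iy)_\beta=0,\qquad y_\gamma=1
\]
has no solution over $\RR[[w]]$. Greenberg's theorem \cite{Gr} says that a polynomial system over $\RR[[w]]$ which is solvable modulo every power of $w$ is solvable. So there is an $\ell\geq1$ such that none of these systems is solvable modulo $w^\ell$.

Finally, let $(x,y)$ be a zero of $\varepsilon\Psi+w^\ell\Phi$ with $\Theta(x,y)\neq0$. Scale $x$ so that its coordinates lie in $\RR[[w]]$ and some $x_\beta=1$. Subtract a $K$-multiple of $ix$ from $y$ to make $(iy)_\beta=0$, and scale $y$ in the same way as $x$. These operations preserve zeros of Hermitian maps, and they produce a solution modulo $w^\ell$. This is a contradiction. The reverse implication is immediate.
\end{proof}

\begin{lemma}\label{phi}
There are a real subspace $A\subset\RR^k\times\{0\}\subset E$ of dimension $r+1$ and a graded Hermitian map $\Phi:E\times E\to\RR^{4k-1}$ such that $\ker\Phi(a,\cdot)=\RR\,ia$ for every nonzero $a\in A$.
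\end{lemma}

\begin{proof}
Let $\mathcal S$ be the Clifford algebra on anticommuting generators $\gamma_0,\dots,\gamma_r$ with $\gamma_p^2=1$, and declare the monomials orthonormal. Write $\RR^k=\RR^{k'}\otimes\mathcal S$, where $k'\ge r+1$. Let $A$ be spanned by $e_0\otimes1,\dots,e_r\otimes1$, and let $\pi$ be the orthogonal projection onto $A$. For $a=\sum a_pe_p\otimes1$, let $\Gamma(a)$ be left multiplication by $\sum a_p\gamma_p$ on the second factor. Put $v=\sum e_p\otimes\gamma_p$. For $a,b\in A$ with $|a|=1$, the operator $\Gamma(a)$ is a symmetric involution, and
\[
\pi\Gamma(a)\Gamma(b)a=\ip ab\,a,\qquad\ip{\Gamma(a)v}{a}=1.
\]
Extend $\pi$ and $\Gamma$ complex-linearly. Let $D(u_1,u_2)=\Gamma(\pi\bar u_1)u_2+\Gamma(\pi\bar u_2)u_1$, with values in $\CC^k/\RR iv\cong\RR^{2k-1}$. The map
\[
\Phi(x,y)=\big(\Gamma(\pi x')\overline{y''}+\Gamma(\pi y')\overline{x''},\ \ D(x',y')-D(\overline{x''},\overline{y''})\big)
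\]
is graded and Hermitian.

Suppose $\Phi(a,y)=0$ with $|a|=1$. The first entry gives $y''=0$. Write $y'=b+ic$ with $b,c$ real. Multiplying the second entry by $\Gamma(a)$, we get for some real $\lambda$
\[
b+\Gamma(a)\Gamma(\pi b)a=0,\qquad c-\Gamma(a)\Gamma(\pi c)a=\lambda\Gamma(a)v.
\]
Applying $\pi$ to the first equation gives $\pi b+\ip a{\pi b}a=0$. Hence $\pi b=0$, and then $b=0$. Pairing the second equation with $a$ gives $\lambda=0$. Applying $\pi$ then gives $\pi c\in\RR a$, and so $c\in\RR a$.
\end{proof}

The immersion enters only through the next lemma. Its proof uses the linearization trick of Higman \cite{Hi}. We regard $\RR^{4k-1}$ as a subspace of $\RR^C$.

\begin{lemma}\label{sections}
For every large $C$, with $j=C-1-\imm(r)$, there are symmetric bilinear maps $f_0,\dots,f_{j-1}:A\times A\to\RR^C$ such that
\[
\sum_p\sigma_pf_p(a,a)\notin\Phi(a,A)\qquad\text{for all }0\ne a\in A,\ 0\ne\sigma\in\RR^j.
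\]
\end{lemma}

\begin{proof}
Take $C_0\geq\max\{4k-1,2r+2\}$ and put $j_0=C_0-1-\imm(r)$. The spaces $\Phi(a,A)$ form a subbundle of $\RP^r\times\RR^{C_0}$ isomorphic to $(r+1)L$, where $L$ is the tautological line bundle. Recall that $T\RP^r\oplus\RR\cong(r+1)L$. So the complementary bundle is stably isomorphic to the normal bundle $\nu$ of an immersion in $\RR^{\imm(r)}$. Its rank exceeds $r$, so it is isomorphic to $\nu\oplus\RR^{j_0}$. Thus there is an even continuous map $a\mapsto f(a)$ from the unit sphere of $A$ to $\operatorname{Hom}(\RR^{j_0},\RR^{C_0})$, with $f(a)$ injective modulo $\Phi(a,A)$.

By approximation we may take $f$ to be a homogeneous polynomial of degree $2n\geq2$. Write $f(a)=\sum_\mu\mu(a)c_\mu$, where $\mu$ runs over words of length $n$ whose letters $\lambda$ are quadratic monomials in $a$. Introduce a variable $\sigma_\mu\in\RR^{j_0}$ for each word of length less than $n$, including the empty word. Consider the outputs
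\[
\sum_{|\mu|=n-1}\ \sum_\lambda\lambda(a)c_{\mu\lambda}\sigma_\mu\in\RR^{C_0},\qquad
|a|^2\sigma_{\mu\lambda}-\lambda(a)\sigma_\mu\quad(|\mu|\le n-2).
\]
They are quadratic in $a$ and linear in $\sigma$, and we have added as many outputs as variables. If $|a|=1$ and the new outputs vanish, then $\sigma_\mu=\mu(a)\sigma_\emptyset$ and the first output equals $f(a)\sigma_\emptyset$. This proves the lemma for one value of $C$. To raise $C$ by one, add a scalar variable $\sigma$ and the output $|a|^2\sigma$.
\end{proof}

Hermitian forms cannot detect the pairs $(x,ix)$, so we need one more map. For each coordinate $1\le\gamma\le k$ consider
\[
x'_\gamma y'_\gamma-\overline{x''_\gamma}\,\overline{y''_\gamma}\in\CC,\qquad\re(x'_\gamma y''_\gamma+y'_\gamma x''_\gamma)\in\RR.
\]
At $y=ix$ the first vanishes only if $x_\gamma'=\pm i\overline{x_\gamma''}$, and then the second equals $\mp2|x_\gamma''|^2$. We have $2k$ real forms odd under $X$ and $k$ odd under $Z$. Arrange them in a map $\Delta:E\times E\to\RR^{4k-1}$ as follows. The last $2k-1$ components are forms odd under $X$. Among the first $2k$ components, $k$ are the forms odd under $Z$, one is the remaining form, and $k-1$ are zero. We call the single component \emph{mixed} and the $k-1$ components \emph{free}. By construction,
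\begin{equation}\label{delta}
\Delta(u,iu)\ne0\qquad\text{for all }0\neq u\in E.
\end{equation}

\section{Constructing subspaces from an immersion}\label{sec4}

Fix $\Psi,\ell,A,\Phi$ as above. Fix $C\ge(4k-1)(\ell+2)$, together with $j$ and the $f_p$ of Lemma \ref{sections}. All of these depend only on $r$. Let $M$ be a positive multiple of $2^{j}$. Let $\widetilde V$ be the space of polynomials $x=\sum_{n=0}^Mx_nw^n$ with $x_n\in E$, with the coefficientwise inner product. Put
\[
V=\{x\in\widetilde V:x_M\in A\},\qquad V_0=\{x\in\widetilde V:x_M=0\}.
\]
Our signal space is $V$, of real dimension $d=4kM+r+1$.

On $\widetilde V$, with $w$ in the role of $z$, the map $\Omega_q$ is an odd polynomial in $t=w^q$ of degree less than $2\lfloor M/q\rfloor$. So the maps $\Omega_1,\Omega_2,\Omega_4,\dots$ have $\sum_q\lfloor M/q\rfloor=2M-\alpha(M)$ coefficients in all. For $q=2^p$ with $0\le p<j$, we \emph{omit} the top coefficient, that of $t^{2M/q-1}$. It involves only the pairs $(x_M,y_{M-q})$ and $(x_{M-q},y_M)$. Let $F$ be the list of the remaining $2M-\alpha(M)-j$ coefficients. Define the compact set
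\[
Y=\{(x,y)\in V_0\times\widetilde V:\ |x|=|y|=1,\ \re\ip{ix}{y}=0,\ \Theta(x,y)=0,\ F(x,y)=0\}.
\]

\begin{lemma}\label{leading}
If $(x,y)\in Y$, then $y_M\ne0$ and $\deg x=M-2^p$ for some $p<j$. The leading coefficient of $x$ lies in $\RR\,iy_M$.
\end{lemma}

\begin{proof}
We have $y=i\rho x$, and $\rho$ is not constant because $y\perp ix$. By Lemma \ref{milgram} some $\Omega_q(x,y)$ is nonzero, so some omitted coefficient is nonzero. As $x_M=0$, it follows that $y_M\ne0$ and that $\deg x=M-v$ with $1\le v\le2^{j-1}$. Comparing leading coefficients gives $x_{M-v}\in\RR\,iy_M$.

Let $q$ be the largest power of two dividing $v$. Then $q$ divides $M$, and $(2M-v)/q$ is odd. The coefficient of $t^{(2M-v)/q}$ in $\Omega_q(x,y)$ is $\pm\im\ip{x_{M-v}}{y_M}\ne0$. It must be an omitted coefficient, so $v=q$.
\end{proof}

\begin{lemma}\label{weights}
For every $\theta>0$ there are weights $\Lambda_0,\dots,\Lambda_{j-1}\geq1$ with the following property. For $(x,y)\in Y$, put $a=y_M/|y_M|$ and $U=(\Lambda_px_{M-2^p})_{p<j}\in E^j$. Then $U\ne0$, and $U/|U|$ is within $\theta$ of $(i\sigma_pa)_{p<j}$ for some unit vector $\sigma\in\RR^j$.
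\end{lemma}

\begin{proof}
Let $u_p=x_{M-2^p}$, and let $\delta_p\leq1$ be the distance from $u_p$ to $\RR\,iy_M$. These are continuous functions on $Y$. By Lemma \ref{leading}, $\max_p|u_p|$ is bounded below on $Y$, and $\delta_p=0$ wherever $u_0=\dots=u_{p-1}=0$. In particular $\delta_0=0$, and $|U|$ is bounded below independently of the weights.

It suffices to arrange $\Lambda_p\delta_p\le\theta|U|/(2j)$ for every $p$. Start with $\Lambda_{j-1}=1$ and work downwards. Once $\Lambda_p$ is chosen, compactness gives $\kappa>0$ such that the inequality holds wherever $\max_{p'<p}|u_{p'}|\le\kappa$. It holds on the rest of $Y$ provided that all $\Lambda_{p'}$ with $p'<p$ are at least $2j\Lambda_p/(\theta\kappa)$.
\end{proof}

Let $\pi_0u=\pi(\im u')$, so that $\pi_0(ia)=a$ for $a\in A$. Write $u\cdot v$ for the complex bilinear dot product on $E$. We define four symmetric bilinear maps on $V$:
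\begin{align*}
h(x,y)&=\sum_{p<j}\Lambda_p^2\,\im(x_{M-2^p}\cdot y_{M-2^p}),\\
Q'(x,y)&=\sum_{p<j}\Lambda_p^2\,\Delta(x_{M-2^p},y_{M-2^p}),\\
T(x,y)&=\sum_{p<j}\Lambda_p\big(f_p(y_M,\pi_0x_{M-2^p})+f_p(x_M,\pi_0y_{M-2^p})\big),\\
Q(x,y)&=\sum_{n<M}\Delta(x_n,y_n)\,w^{M+n+\ell+1}.
\end{align*}
We fix $\theta$ so small that the following hold for all $(x,y)\in Y$:
\begin{enumerate}
\item[(a)] $Q'(x,ix)\ne0$;
\item[(b)] $h(x,ix)\ne0$ if $y_M\in A$;
\item[(c)] $T(x,y)\notin\Phi(y_M,A)$ if $y_M\in A$.
\end{enumerate}
This is possible by Lemma \ref{weights}. Indeed, after normalization the three quantities are, up to $O(\theta)$, equal to $\Delta(ia,-a)$, $-1$ and $\sum\sigma_pf_p(a,a)$. Now use \eqref{delta}, Lemma \ref{sections} and compactness.

Put $e=C-(4k-1)(\ell+1)\ge4k-1$, and let
\[
\mathcal T=\{\text{polynomials in $w$ of degree $\le2M+\ell$ with coefficients in }\RR^{4k-1}\}\oplus\RR^e.
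\]
We identify $\RR^C$ with the part of $\mathcal T$ consisting of the coefficient of $w^{2M+\ell}$, the coefficients of $1,w,\dots,w^{\ell-1}$, and $\RR^e$. The first of these is identified with the subspace $\RR^{4k-1}\subset\RR^C$ of Lemma \ref{sections}. In this way $T$ takes values in $\mathcal T$. The maps $Q$ and $\Psi_\varepsilon=\varepsilon\Psi+w^\ell\Phi$ take values in the polynomial summand, and we let $Q'$ take values in $\RR^e$. Our measurements are
\begin{equation}\label{system}
B=\big(\Psi_\varepsilon+\tau T+\eta(Q+Q'),\ F,\ h\big).
\end{equation}
Their number is
\begin{equation}\label{count}
\big(2M(4k-1)+C\big)+\big(2M-\alpha(M)-j\big)+1=2d-s(r)-\alpha(M).
\end{equation}

\begin{proposition}\label{nonsingular}
There are $\varepsilon,\tau,\eta>0$ for which $B$ is nonsingular.
\end{proposition}

\begin{proof}
We first describe the zeros for $\tau=\eta=0$. They fall into two compact sets. We then remove one set using $T$ and the other using $Q+Q'$.

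\smallskip
\emph{Step 1: the unperturbed zeros.} Let $\mathcal Z$ be the set of pairs of unit vectors in $V$ at which $\Theta$, $F$ and $h$ vanish. By Lemma \ref{psi}, this is the zero set of $B$ on such pairs when $\tau=\eta=0$, for every $\varepsilon>0$.

Let $(x,y)\in\mathcal Z$. Since $\Theta(x_M,y_M)=0$ and $A\cap iA=0$, one of $x_M,y_M$ is zero. Say $x_M=0$. Either $y=\pm ix$, or
\[
y=\lambda ix+\mu y^0\quad\text{with}\quad \mu\ne0,\ (x,y^0)\in Y,\ y^0_M\in A.
\]
In the second case $\lambda h(x,ix)+\mu h(x,y^0)=0$. By (b) and compactness, $|\lambda/\mu|$ is bounded, so $|y_M|$ is bounded away from zero. Hence $\mathcal Z$ is the disjoint union of two compact sets. The set $\mathcal Z_0$ consists of pairs $(x,\pm ix)$ with $x\in V_0$. On the set $\mathcal Z_1$ exactly one of $x_M,y_M$ is nonzero. If $(x,y)\in\mathcal Z_1$ and $x_M=0$, then $T(x,y)=\mu T(x,y^0)$, so (c) gives
\begin{equation}\label{transverse}
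T(x,y)\notin\Phi(y_M,A).
\end{equation}

\emph{Step 2: the choice of $\varepsilon$.} For $y\in V$ with $y_M\ne0$, put $\Pi_y(w)=|y(w)|^2I-y(w)y(w)^*$. Let $\mathcal D(y)$ be the space of Hermitian matrix polynomials $\Theta'$ of degree at most $2M$ such that
\[
\Pi_y\Theta'\Pi_y=0\qquad\text{and}\qquad\Theta'_{2M}\in\Theta(y_M,A).
\]
It contains $\Theta(x,y)$ for every $x\in V$. The relation $\Theta'\in\mathcal D(y)$ is closed on $\{y_M\neq0\}$, since the spaces $\Theta(y_M,A)$ have constant dimension. We regard Hermitian maps as linear functions of $\Theta'$.

We claim that, for small $\varepsilon\geq0$ and all $(x,y)\in\mathcal Z_1$ with $x_M=0$,
\begin{equation}\label{claim}
\Theta'\in\mathcal D(y),\quad\tau'\in\RR,\quad\Psi_\varepsilon(\Theta')+\tau'T(x,y)=0\quad\Longrightarrow\quad\Theta'=0,\ \tau'=0.
\end{equation}
By compactness it is enough to check this for $\varepsilon=0$. The part of the equation in $\RR^C$ reads $\Phi(\Theta'_{2M})+\tau'T(x,y)=0$, so $\tau'=0$ by \eqref{transverse}. Therefore $\Phi(\Theta')=0$. Suppose $\Theta'\ne0$. Letting $w\to\infty$ in $\Pi_y\Theta'\Pi_y=0$, we see that the leading coefficient of $\Theta'$ vanishes as a form on $y_M^\perp$. So it equals $\Theta(y_M,b)$ for some $b\in E$. Then $\Phi(y_M,b)=0$, and Lemma \ref{phi} gives $b\in\RR\,iy_M$. The leading coefficient is therefore zero, a contradiction. We fix $\varepsilon>0$ satisfying \eqref{claim}.

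\smallskip
\emph{Step 3: the choice of $\eta$.} Fix a compact neighborhood $\mathcal N$ of $\mathcal Z_0$, among pairs of unit vectors, which is disjoint from $\mathcal Z_1$. Let $\omega(\tau)$ be the supremum of $|x_M|+|y_M|$ over the pairs in $\mathcal N$ with $F=0$, $h=0$ and $|\Psi_\varepsilon|\le\sqrt\tau$, or zero if there are none. By compactness, $\omega(\tau)\to0$ as $\tau\to0$. Put $\eta=\tau(\sqrt{\omega(\tau)}+\tau)$. Then
\[
\eta=o(\tau)\qquad\text{and}\qquad\tau\,\omega(\tau)=o(\eta).
\]

\emph{Step 4: conclusion.} Suppose that $B$ has a zero $(x^n,y^n)$, with both vectors of norm one, for each member of a sequence $\tau_n\to0$. Passing to a subsequence, we may assume that $(x^n,y^n)\to(x,y)\in\mathcal Z$.

First let $(x,y)\in\mathcal Z_1$. By symmetry we may assume $x_M=0$. Divide the first entry of \eqref{system} by $|\Theta(x^n,y^n)|+\tau_n$ and pass to a further subsequence. Since $\eta_n=o(\tau_n)$, the limit is a nonzero pair $(\Theta',\tau')$ contradicting \eqref{claim}.

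Now let $(x,y)\in\mathcal Z_0$. We may assume $y=ix$. We have $\Psi_\varepsilon(x^n,y^n)=O(\tau_n)$, so for large $n$ the top coefficients of $x^n$ and $y^n$ have norm at most $\omega(\tau_n)$. Hence $\tau_nT(x^n,y^n)=o(\eta_n)$. Dividing the $\RR^e$ component of \eqref{system} by $\eta_n$ and passing to the limit gives
\begin{equation}\label{qprime}
Q'(x,ix)=0.
\end{equation}
Write $y^n=\lambda_nix^n+v^n$ with $\lambda_n$ real, $v^n\in\widetilde V$ and $\re\ip{ix^n}{v^n}=0$. Hermitian maps take the same value at $(x^n,y^n)$ and at $(x^n,v^n)$. Dividing by $|v^n|+\eta_n$ and passing to a subsequence, we obtain a nonzero pair $(v,\eta')$ with
\[
\Psi_\varepsilon(x,v)+\eta'Q(x,ix)=0,\qquad F(x,v)=0,\qquad\re\ip{ix}v=0.
\]
The polynomial $\Psi_\varepsilon(x,v)$ has degree at most $M+\deg x+\ell$. By \eqref{delta}, $Q(x,ix)$ has degree exactly $M+\deg x+\ell+1$. So $\eta'=0$ and $v\neq0$. Lemma \ref{psi} gives $\Theta(x,v)=0$, so $(x,v/|v|)\in Y$. Now \eqref{qprime} contradicts (a).
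\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every $r\ge1$ there is a $g$ such that, for all $m\ge1$ and $d=2^gm+r+1$,
\[
N_0(d)\le2d-s(r)-\alpha(m)\qquad\text{and}\qquad N(d)\le2d-s(r)-\alpha(m)+7.
\]
\end{theorem}

\begin{proof}
Take $M=2^{g}m/(4k)$ with $g$ large, so that $\alpha(M)=\alpha(m)$. The first bound follows from \eqref{count} and Proposition \ref{nonsingular}. For the second we apply Lemma \ref{convert} with seven projections. Below, $O(1)$ denotes a quantity bounded in terms of $r$.

\smallskip
\emph{The projections.} The involution $Z$ acts on $V$. Let $P=(I+Z)/2$. The involution $X$ acts on $V_0$. Extend $(I+X)/2$ to projections $P'$ and $P''$ on $V$ by letting them be $0$ and $I$, respectively, on $Aw^M$.

Choose two disjoint sets of $M/4$ real points. Let $W_1,W_2\subset V$ be the orthogonal complements of the spaces of polynomials vanishing on the first and second set. They are invariant under $P$ and have dimension $kM$. By interpolation, $W_1\cap W_2=0$.

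Both eigenspaces of $P$ have dimension at least $2kM$, so $P$ is not scalar on $W_1^\perp$. In a generic orthonormal basis of $W_1^\perp$, the matrix of $P$ then has no zero off-diagonal entry. Choose projections $R_1,R_2$ which agree with $P$ on $W_1$, such that on $W_1^\perp$ the sum $R_1+R_2$ is diagonal in this basis with distinct eigenvalues in $(0,2)$. To do so, pair off the basis vectors. In each of the resulting planes project onto the two lines at angles $\pm\varphi$ from the first axis, with distinct $\varphi\in(0,\pi/4)$. On a leftover basis vector take $R_1=1$ and $R_2=0$. Choose $R_3,R_4$ in the same way for $W_2$.

A symmetric operator commuting with $P,R_1,R_2$ preserves each of our basis lines, and so it is scalar on $W_1^\perp$. If it also commutes with $R_3,R_4$, it is scalar on $W_2^\perp$. These two subspaces span $V$ and intersect nontrivially, so the operator is scalar. Taking orthogonal complements, we conclude that
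\begin{equation}\label{all}
\RR P+T_P+T_{R_1}+T_{R_2}+T_{R_3}+T_{R_4}\quad\text{contains every symmetric form.}
\end{equation}

\emph{The groups.} Consider the polynomial part of \eqref{system}, one component at a time. The term $T$ contributes only in the degrees less than $\ell$ and in degree $2M+\ell$. We call these degrees \emph{special}.

In each of the last $2k-1$ components, the coefficients of non-special degree are odd under $X$ on $V_0$. Let $\ell\le n<M$. The coefficient of $w^n$ does not involve $x_M$ or $y_M$, so it lies in $T_{P'}\cap T_{P''}$. The coefficient of $w^{n+M}$ vanishes on $Aw^M\times Aw^M$, so it lies in $T_{P'}+T_{P''}$. These two coefficients form a group with $t=1$.

In each of the first $2k$ components other than the mixed one, the coefficients of non-special degree lie in $T_P$, as do their linear combinations. In a free component, $Q$ is absent. Consider the combinations of evaluations at the first set of points which annihilate the $\ell+1$ special monomials. There are at least $M/4-\ell-1$ independent ones. Each is a combination of non-special coefficients, and gives a form depending only on the values of $x$ and $y$ at those points. Such a form is supported on $W_1$, so it lies in $T_P\cap T_{R_1}\cap T_{R_2}$. The second set of points likewise gives forms in $T_P\cap T_{R_3}\cap T_{R_4}$. Evaluations at distinct points are independent. So after an invertible change of the list, it contains at least $(k-1)(M/4-\ell-1)$ forms of each of these two kinds.

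Call the forms not yet accounted for \emph{exceptional}. They are $F$, $h$, the mixed component, the $\RR^e$ component, and $O(1)$ further coefficients. Their number is at most $4M+O(1)$. Since $k\geq64$ and $M$ is large, we can assign to each exceptional form two forms of each of the two kinds, using no form twice. By \eqref{all}, this gives a group with $t=4$. Every remaining form lies in $T_P$ and is a group with $t=0$. Lemma \ref{convert} applies with $\mathcal P=\{P,P',P'',R_1,\dots,R_4\}$.
\end{proof}

\section{Dimensions in which few subspaces suffice}\label{sec5}

We use two classical results. Milgram \cite{Mi} proved that $s(n)\ge\alpha(n)$ for $n\ge2$. Davis \cite{Da} proved that $\RP^{2(n+\alpha(n)-1)}$ does not immerse in $\RR^{4n-2\alpha(n)}$.

\begin{corollary}\label{sharp}
For every $b\geq1$ there is a $d$ with $s(d-1)\ge b$ and
\[
2d-1-s(d-1)\ \le\ N(d)\ \le\ 2d+12-s(d-1).
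\]
\end{corollary}

\begin{proof}
Put $a=8b$ and $r_0=2(a-1)$. For $1\le i\le a$ let $r_i=r_{i-1}+2^{g_i}$, where $2^{g_i}>r_{i-1}$ and $g_i$ is at least the exponent of Theorem \ref{main} for $r_{i-1}$. Then $s(r_i)\geq\alpha(r_i)\ge i$. Also $r_a=2(n+\alpha(n)-1)$ for $n=\sum_i2^{g_i-1}$, which has $\alpha(n)=a$. So Davis's theorem gives $s(r_a)\le6a-5<48b$.

The $7b$ differences $s(r_i)-s(r_{i-1})$ with $b<i\le a$ have sum less than $48b$, so one of them is at most $6$. For this $i$ and $d=r_i+1$, Theorem \ref{main} gives $N(d)\le2d+6-s(r_{i-1})\le2d+12-s(d-1)$. The lower bound is \eqref{lower}.
\end{proof}

Our second application needs immersions which are far better than Milgram's in certain dimensions. We know no reference for them, so we include a proof. It rests on the Segal conjecture, in the following two forms. All spectra in the next lemma are completed at $2$.

First, for a finite $2$-group $G$, a finite $G$-spectrum $\mathcal X$, and a $G$-space $\mathcal E$ that is nonequivariantly contractible, $F(\mathcal E,\mathcal X)^G$ is contractible \cite{Ca}. Second, let $P_{-t}$ be the Thom spectrum of $-tL$ over $\RP^\infty$. The boundary maps of the isotropy separation sequences for $\ZZ/2$ give an equivalence $S^{-1}\to\operatorname{holim}_tP_{-t}$ \cite{Lin}.

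Let $G=\ZZ/2\times\ZZ/2$, with nontrivial real characters $\xi_1$, $\xi_2$ and $\zeta=\xi_1\otimes\xi_2$. Put $W=\xi_1\oplus\xi_2$. We use the same letters for the associated bundles over $BG=\RP^\infty\times\RP^\infty$.

\begin{lemma}\label{segal}
Under the maps induced by inclusions of bundles,
\[
\varprojlim_t\pi_{-2}(BG^{-W-t\zeta})\cong(\ZZ/2)^2,\qquad\varprojlim_t\pi_{-2}(BG^{-tW})\cong\ZZ_2.
\]
\end{lemma}

\begin{proof}
Let $U_t$ be $W+t\zeta$ in the first case and $tW$ in the second. The spaces $S^{\infty\zeta}$ and $S^{\infty W}$ are nonequivariantly contractible, so $\operatorname{holim}_t(S^{-U_t})^G$ is contractible. The cofiber sequence $EG_+\to S^0\to\widetilde EG$ then gives
\[
\Sigma\operatorname{holim}_tBG^{-U_t}\simeq\operatorname{holim}_t(S^{-U_t}\wedge\widetilde EG)^G.
\]
Isotropy separation gives a cofiber sequence
\[
\bigvee_{|H|=2}(S^{-U_t^H})_{h(G/H)}\longrightarrow(S^{-U_t}\wedge\widetilde EG)^G\longrightarrow S^0.
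\]
The $H$ component of its boundary map is the boundary map for the $G/H$-spectrum $S^{-U_t^H}$. If $\dim U_t^H\to\infty$, this component becomes an equivalence in the limit, and that summand cancels $S^0$.

In the first case the three summands are $P_{-t}$, $P_{-1}$ and $P_{-1}$. The limit is $P_{-1}\vee P_{-1}$, and $\pi_{-1}P_{-1}=\ZZ/2$. In the second case they are $P_{-t}$, $P_{-t}$ and $\RP^\infty_+$. The limit is $S^{-1}\vee\RP^\infty_+$, whose $\pi_{-1}$ is $\ZZ_2$. All the homotopy groups in the towers are compact, so there are no $\lim^1$ terms.
\end{proof}

The groups in these two towers are finite for $t\ge2$. Hence, for each $t\geq2$, there is a $t'\geq t$ such that the image of level $t'$ in level $t$ equals the image of the limit. We call such a $t'$ \emph{stable for} $t$.

\begin{proposition}\label{twodigits}
For every $K$ there are $a>b$ with $s(2^a+2^b)>K$.
\end{proposition}

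\begin{proof}
We may assume $K\ge2$. The manifold $\RP^n\times\RP^n$ has stable tangent bundle $(n+1)W-2$. By Poincar\'e duality and inclusion into $BG$, the stable cohomotopy Euler class of $N\zeta$ over it defines a class
\[
e(n,N)\in\pi_0\big(BG^{N\zeta-(n+1)W+2}\big).
\]
The inclusions of $0$ in $\zeta$ and in $W$ send $e(n,N)$ to $e(n,N+1)$ and $e(n-1,N)$, respectively.

For $N=2n-K$, this group depends only on the $(K+1)$-skeleton of $BG$. So for large $n$ the vanishing of $e(n,N)$ is equivalent to the vanishing of the Euler class itself. Since $2n<2(N-1)$, the bundle $N\zeta$ then has a nowhere zero section \cite{CJ}. Such a section is an axial map $\RP^n\times\RP^n\to\RP^{N-1}$, and by \cite{AGJ} it gives an immersion of $\RP^n$ in $\RR^{N-1}$. It therefore suffices to prove $e(n,2n-K)=0$ for some large $n=2^a+2^b$.

We may complete at $2$. Indeed, one of the bundles for $N-1$ and $N$ is nonorientable, so its Thom spectrum is trivial after inverting $2$, and $e(n,N)$ is $2$-primary torsion. We also use periodicity: on any fixed skeleton of $BG$, the bundles $2^c\xi_1$, $2^c\xi_2$ and $2^c\zeta$ are trivial for large $c$.

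Let $t'$ be stable for $K$ in the first tower, and let $r=2^b$ be large. Periodicity identifies the groups containing $e(r,2r-t')$ and $e(r,2r-K)$ with levels $t'$ and $K$ of that tower, compatibly with the map between them. Thus $e(r,2r-K)$ is in the image of $(\ZZ/2)^2$, and
\begin{equation}\label{order}
2\,e(r,2r-K)=0.
\end{equation}

The classes $e(t-1,0)$ form an element of the limit of the second tower. Their mod $2$ Hurewicz images are the fundamental classes of $\RP^{t-1}\times\RP^{t-1}$, which are nonzero. So this element generates $\ZZ_2$. Let $t''$ be stable for $r+1$ in the second tower, and let $q=2^a$ be large. Trivializing $2q\zeta-qW$ on a sufficiently large skeleton identifies the group of $e(q+n,2q+N)$ with that of $e(n,N)$, for all $n<t''$ and $N\ge0$. These identifications commute with both kinds of maps. The class $e(q+r,2q)$ is the image of $e(q+t''-1,2q)$. So it corresponds to $c\,e(r,0)$ for some $c\in\ZZ_2$.

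To find the parity of $c$, pair the Hurewicz images with $x_1^rx_2^r$, where $x_i=w_1(\xi_i)$. For $e(r,0)$ we get $1$. For $e(q+r,2q)$ we get the coefficient of $x_1^qx_2^q$ in $(x_1+x_2)^{2q}$, which is $0$ modulo $2$. Hence $c$ is even. Now apply the inclusion of $0$ in $(2r-K)\zeta$. We find that $e(q+r,2(q+r)-K)$ corresponds to $c\,e(r,2r-K)$, which vanishes by \eqref{order}.
\end{proof}

Combining Proposition \ref{twodigits} with Theorem \ref{main}, we obtain the following.

\begin{corollary}\label{three}
For every $K$ there is a dimension $d=2^g+2^a+2^b+1$, with $g>a>b$, in which $2d-K$ subspaces allow phase retrieval. In particular, $2d-N(d)$ is not bounded by any function of $\alpha(d-1)$.
\end{corollary}

\section{Open problems and future work}\label{sec6}

Theorem \ref{main} uses an immersion of $\RP^r$ to produce subspaces in a much larger dimension. The natural goal is to stay in the same dimension. Since the obstruction behind \eqref{lower} is really an embedding, we ask the following.

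\begin{problem}
Is $N(d)$, for all large $d$, equal to one plus the least dimension of a Euclidean space in which $\RP^{d-1}$ embeds?
\end{problem}

By \cite{Ed} there is no saving when $\alpha(d-1)=1$, and by Corollary \ref{three} the saving is unbounded when $\alpha(d-1)=3$. Proposition \ref{twodigits} shows that \eqref{lower} gives no uniform bound in the remaining case.

\begin{problem}
Is $2d-N(d)$ unbounded on the dimensions $d=2^a+2^b+1$?
\end{problem}

Our subspaces have dimension roughly comparable to $d/2$, and they arise from several successive small perturbations. We have no control on the stability of the resulting measurements.

\begin{problem}
Does Theorem \ref{main} hold for subspaces of bounded dimension at least two? Can the term $7$ be removed?
\end{problem}

\begin{thebibliography}{WW}

\bibitem{AGJ} J. Adem, S. Gitler and I. M. James, {\it On axial maps of a certain type}, Bol. Soc. Mat. Mexicana {\bf 17} (1972), 59--62.

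\bibitem{BCE} R. Balan, P. G. Casazza and D. Edidin, {\it On signal reconstruction without phase}, Appl. Comput. Harmon. Anal. {\bf 20} (2006), 345--356.

\bibitem{Hyp} S. Botelho-Andrade, P. G. Casazza, D. Cheng, J. Haas, T. T. Tran, J. C. Tremain and Z. Xu, {\it Phase retrieval by hyperplanes}, arXiv:1703.02678.

\bibitem{CCPW} J. Cahill, P. G. Casazza, J. Peterson and L. Woodland, {\it Phase retrieval by projections}, arXiv:1305.6226.

\bibitem{Ca} G. Carlsson, {\it Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. {\bf 120} (1984), 189--224.

\bibitem{CG} P. G. Casazza and D. Ghoreishi, {\it Phase retrieval by projections in $\RR^n$ requires $2n-2$ projections (this paper has a gap)}, arXiv:2012.10738.

\bibitem{CJ} M. Crabb and I. James, {\it Fibrewise Homotopy Theory}, Springer, 1998.

\bibitem{Da} D. M. Davis, {\it A strong non-immersion theorem for real projective spaces}, Ann. of Math. {\bf 120} (1984), 517--528.

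\bibitem{Ed} D. Edidin, {\it Projections and phase retrieval}, arXiv:1506.00674.

\bibitem{Fr} F. Frick, {\it Counterexamples to the Ramos conjecture for two hyperplanes}, arXiv:2609.26723.

\bibitem{Gr} M. J. Greenberg, {\it Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES {\bf 31} (1966), 59--64.

\bibitem{HMW} T. Heinosaari, L. Mazzarella and M. M. Wolf, {\it Quantum tomography under prior information}, Comm. Math. Phys. {\bf 318} (2013), 355--374.

\bibitem{Hi} G. Higman, {\it The units of group-rings}, Proc. London Math. Soc. {\bf 46} (1940), 231--248.

\bibitem{Ho} H. Hopf, {\it Systeme symmetrischer Bilinearformen und euklidische Modelle der projektiven R\"aume}, Vierteljschr. Naturforsch. Ges. Z\"urich {\bf 85} (1940), 165--177.

\bibitem{Lam} K. Y. Lam, {\it Construction of some nonsingular bilinear maps}, Bol. Soc. Mat. Mexicana {\bf 13} (1968), 88--94.

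\bibitem{Lin} W. H. Lin, {\it On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. {\bf 87} (1980), 449--458.

\bibitem{Mi} R. J. Milgram, {\it Immersing projective spaces}, Ann. of Math. {\bf 85} (1967), 473--482.

\bibitem{WX} Y. Wang and Z. Xu, {\it Generalized phase retrieval: measurement number, matrix recovery and beyond}, arXiv:1605.08034.

\bibitem{Xu} Z. Xu, {\it The minimal measurement number for low-rank matrices recovery}, arXiv:1505.07204.

\end{thebibliography}
\end{document}
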